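\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\hfill$\square$\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
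\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Tbar}{\overline{\calT}}
\newcommand{\frR}{\mathfrak{R}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\defl}{\mathrm{def}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\tr}{\mathrm{tr}}

\title{Perfect Complexes of $A$-Fibered Biset Functors in Characteristic
Zero\footnote{MR Subject Classification 19A22, 20C15, 18G80; Keywords: Burnside
ring, trivial source ring, fibered biset functors, $B$-groups, thick tensor
ideals, matroids}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $\calG$ be a class of finite groups which is closed under subgroups,
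quotients and direct products. In characteristic zero, the ideals of the
$A$-fibered Burnside functor correspond to the closed sets of $B^A$-pairs, by
theorems of Bouc and of Boltje and Y\i lmaz. We decide when these sets also
classify the thick tensor ideals of perfect complexes of $A$-fibered biset
functors on $\calG$. To each $B^A$-pair we attach a semisimple residue category,
and we obtain a support theory for every $\calG$. This support classifies the
thick tensor ideals if and only if the residue categories detect tensor
nilpotence, if and only if all groups in $\calG$ are nilpotent. We compute the
obstruction. For instance, modulo the ideal attached to the symmetric group
$S_3$, the graded endomorphism ring of the Burnside functor is the free
graded-commutative algebra on the connected simple binary matroids without odd
automorphisms. If the Burnside ring is replaced by the trivial source ring, the
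classification holds on the class of all finite groups. The results are new
also for ordinary biset functors.
\end{abstract}

\section{Introduction}\label{sec intro}

Let $A$ be an abelian group and let $\KK$ be a field of characteristic zero,
subject to the hypotheses in Section~\ref{sec pre}. The $A$-fibered biset
functors over $\KK$ of Boltje and Co\c{s}kun \cite{BC} axiomatize the behaviour
of representation rings under restriction, induction, inflation, deflation and
multiplication by linear characters. For $A=\{1\}$ they are Bouc's biset
functors \cite{Bouc}. They have a tensor product whose unit is the $A$-fibered
Burnside functor $B^A_\KK$. Thus $B^A_\KK$ plays the role of a commutative ring,
and the fibered biset functors are its modules. Its ideals were determined by
Bouc \cite[Chapter~5]{Bouc} for $A=\{1\}$ and by Boltje and Y\i lmaz \cite{BY}
in general: they correspond to the closed subsets of the poset of $B^A$-pairs.
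For $A=\{1\}$, Bouc, Calder\'on and Romero \cite{BCR} recently singled out the
prime ideals.

\smallskip
The ideals of a commutative noetherian ring govern all its perfect complexes.
By the theorem of Hopkins and Neeman \cite{Neeman}, the residue fields detect
tensor nilpotence, and supports classify the thick subcategories. The aim of
this paper is to decide whether the $B^A$-pairs govern perfect complexes of
fibered biset functors in the same way. We show that they always yield a support
theory with the expected formal properties, but that the analogue of the
Hopkins--Neeman theorem holds on a class $\calG$ if and only if $\calG$ consists
of nilpotent groups (Theorem~\ref{thm main}). In every other case the Balmer
spectrum has a subspace which maps onto the homogeneous spectrum of a polynomial
ring in infinitely many variables. We do not determine the whole spectrum in
that case. For the trivial source ring, which is a quotient of $B^A_\KK$, we
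obtain the full classification on all finite groups
(Theorem~\ref{thm trivial source}). To our knowledge thick ideals have not been
studied before for biset functors with deflation. The closest work is that of
Barrero, Barthel, Pol, Strickland and Williamson \cite{BBPSW} on global
representations, which have no deflations and give a non-rigid category.

\smallskip
Section~\ref{sec pre} collects what we need from \cite{BY} and from tensor
triangular geometry. In Section~\ref{sec T} we embed the fibered biset category
into a category of functions on pairs and construct the residue categories.
Section~\ref{sec minimal} treats minimal normal subgroups whose deflation number
vanishes. Its lemmas lead to the support theory in Section~\ref{sec support},
and to a nilpotence theorem in Section~\ref{sec nil}. In Section~\ref{sec End}
we compute the graded endomorphism ring of $B^A_\KK$ modulo the ideal attached
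to a minimal non-nilpotent group, see Theorem~\ref{thm End}. The main theorem
follows in Section~\ref{sec main}, and Section~\ref{sec trivial source} deals
with the trivial source ring.

\smallskip
Several tools come from elsewhere. The embedding in Section~\ref{sec T} is due
to Boltje and Danz \cite{BD} and to Barker and \"O\u{g}\"ut \cite{BO}. For
$A=\{1\}$ its target is one of Knop's tensor envelopes, and semisimplicity of
the residue categories is a case of his results \cite{Knop}. We describe these
categories by means of a measure, following Harman and Snowden \cite{HS}. The
base change along a cover of measure zero is modelled on the passage from
$\underline{\mathrm{Rep}}(S_d)$ to $\underline{\mathrm{Rep}}(S_{-1})$ used by
Comes and Ostrik \cite{CO}, and we compute Verdier quotients with Drinfeld's
construction \cite{Drinfeld}. The new point is that each vanishing deflation
number creates an exterior class of degree one in such a quotient. For nilpotent
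groups only finitely many of these classes matter at a time. For other groups
they come in infinite families, and suitable sums of their products are not
nilpotent.

\begin{notation}
Complexes are graded homologically, and $K^b(-)$ is the bounded homotopy
category. A {\em thick ideal} is a thick tensor ideal, and $\langle X\rangle$ is
the thick ideal generated by $X$. A subset of a poset is {\em closed} if it
contains with each element all larger ones. We write $\mu$ for the M\"obius
function of a subgroup lattice.
\end{notation}

\section{Prerequisites on $B^A$-pairs and perfect complexes}\label{sec pre}

Throughout the paper we assume, as in \cite{BY}, that $G^*:=\Hom(G,A)$ is finite
and is split by the field $\KK$ of characteristic zero, for every finite group
$G$. We fix a non-empty class $\calG$ of finite groups which is closed under
isomorphisms, subgroups, quotients and finite direct products.

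\begin{nothing}\label{noth pairs}
(a) A {\em pair} $x=(G,\Phi)$ consists of a group $G\in\calG$ and
$\Phi\in\Hom(G^*,\KK^\times)$. The pair with trivial group is denoted by $o$.
Let $\calX(G)$ be the set of pairs whose group is a subgroup of $G$. For
$U\le G$ and $\phi\in U^*$ let $\chi_{U,\phi}$ be the function on $\calX(G)$
which maps $(W,\Theta)$ to $\Theta(\phi|_W)$ if $W\le U$, and to $0$ otherwise.
By triangularity and character theory, these functions form a basis of the space
of all functions $\calX(G)\to\KK$. By \cite[3.1]{BY}, the species identify
$B^A_\KK(G)$ with the algebra of $G$-invariant functions on $\calX(G)$. We write
$a(w)$ for the value of $a\in B^A_\KK(G)$ at $w$. The standard basis element
$[U,\phi]_G$ becomes $|U|^{-1}\sum_{g\in G}\chi_{{}^gU,{}^g\phi}$, and the
primitive idempotent $e^G_w$ becomes the characteristic function of the orbit of
$w$.

\smallskip
(b) A {\em cover} $f\colon u=(U,\Theta)\to x=(G,\Phi)$ is an epimorphism
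$f\colon U\to G$ with $\Theta(\phi\circ f)=\Phi(\phi)$ for all $\phi\in G^*$.
Let $N$ be its kernel. By \cite[4.3]{BY}, deflation along $f$ maps $e^U_u$ to
$m^N_u\,e^G_x$, where
\begin{equation}\label{eqn omega}
  \omega(u/x):=|N|\,m^N_u=\frac{|G^*|}{|U^*|}
  \sum_{\substack{K\le U,\ KN=U\\ \Theta|_{K^\perp}=1}}
  |K\cap N|\,|K^\perp|\,\mu(K,U)
\end{equation}
and $K^\perp=\{\phi\in U^*\mid\phi|_K=1\}$. The number $\omega(u/x)$ is
multiplicative in towers of covers, and it depends only on the isomorphism
classes of $u$ and $x$, see \cite[6.1, 6.4]{BY}. We call the cover {\em regular}
if $\omega(u/x)\ne0$ and {\em singular} otherwise.

\smallskip
(c) A pair $u$ is a {\em $B^A$-pair} if every regular cover $u\to x$ is an
isomorphism. One writes $x\preccurlyeq u$ if there is a cover $u\to x$. By
\cite[8.4, 8.6]{BY}, every pair $x$ has a regular cover $x\to\beta(x)$ onto a
$B^A$-pair, which is unique up to isomorphism. Moreover, for a cover $u\to x$
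one has $\beta(x)\preccurlyeq\beta(u)$, and the cover is regular if and only if
$\beta(x)\cong\beta(u)$.
\end{nothing}

\begin{nothing}\label{noth K}
Let $I$ be a proper subfunctor of $B^A_\KK$ and set $R:=B^A_\KK/I$. Let $\frR_R$
be the class of pairs $x=(G,\Phi)$ with $e^G_x\notin I(G)$, and let $\calB_R$ be
the poset of isomorphism classes of $B^A$-pairs in $\frR_R$. By
\cite[8.8]{BY} and its proof, $\calB_R$ is the complement of a closed set of
$B^A$-pairs, one has $x\in\frR_R$ if and only if $\beta(x)\in\calB_R$, and
$I(G)$ consists of the invariant functions which vanish on $\frR_R$.

Consider the category with object class $\calG$ and morphism spaces
$R(G\times H)$, composed by the tensor product of fibered bisets. Let $\calP_R$
be obtained from it by adjoining finite direct sums and images of idempotents.
The direct product of groups makes $\calP_R$ a symmetric monoidal category in
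which every group is self-dual. By Yoneda's lemma, $\calP_R$ is the category of
finitely generated projective $R$-modules on $\calG$. The category of
{\em perfect complexes} is the rigid tensor triangulated category
\[
  \calK_R:=K^b(\calP_R)\,.
\]
For $I=0$, the $R$-modules are the $A$-fibered biset functors on $\calG$.
\end{nothing}

\begin{nothing}\label{noth tt}
Let $\calK$ be a rigid tensor triangulated category with unit $\one$. We use the
following facts from \cite{Balmer05,Balmer10}.

\smallskip
(a) If a thick ideal contains $X^{\otimes n}$ for some $n\ge1$, then it contains
$X$. For a morphism $f$, the objects $Z$ such that $f^{\otimes n}\otimes Z=0$
for some $n$ form a thick ideal.

\smallskip
(b) The spectrum $\Spc(\calK)$ is the space of prime thick ideals. The spectrum
of a Verdier quotient of $\calK$ by a thick ideal is a subspace of
$\Spc(\calK)$.

\smallskip
(c) The ring $\End_*(\calK):=\bigoplus_n\Hom_\calK(\one[n],\one)$ is
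graded-commutative. There is a continuous map $\rho$ from $\Spc(\calK)$ to its
homogeneous spectrum such that a homogeneous element $z$ lies in $\rho(\calJ)$
if and only if $\cone(z)\notin\calJ$. If $\End_*(\calK)$ is coherent, then
$\rho$ is surjective \cite[Theorems~5.3 and 7.3]{Balmer10}.
\end{nothing}

The next lemma is a form of the construction in \cite{Drinfeld}.

\begin{lemma}\label{lem L}
Let $\calK$ be the bounded homotopy category of a rigid symmetric monoidal
additive category. Let $P$ be a self-dual object of the latter, and let
$\epsilon\colon P\to\one$ be such that $P\otimes\epsilon$ is a split
epimorphism. Let $L$ be the complex with $L_n=P^{\otimes n}$ for $n\ge0$ and
differential $\sum_i(-1)^{i-1}\epsilon_i$, where $\epsilon_i$ applies $\epsilon$
to the $i$-th factor. Then $P\otimes L$ is contractible, and for $X\in\calK$ the
group $\Hom_{\calK/\langle P\rangle}(X,\one)$ is the group of homotopy classes
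of maps $X\to L$. In particular
\[
  \End_*(\calK/\langle P\rangle)\cong H_*\Hom(\one,L)\,.
\]
Up to signs depending only on the degrees, the product is induced by the tensor
product of morphisms $\one\to P^{\otimes n}$.
\end{lemma}

\begin{proof}
If $\sigma\colon P\to P\otimes P$ is a section of $P\otimes\epsilon$, then
$\sigma\otimes\mathrm{id}$ contracts $P\otimes L$. Since $P$ is self-dual, every
map from an object of $\langle P\rangle$ to $L$ is null-homotopic. Hence the
inclusion $\one\to L$ extends, up to homotopy, along every morphism $\one\to Y$
of $\calK$ whose cone lies in $\langle P\rangle$. The extension lands in a
truncation $L_{\le n}$. Thus the maps $\one\to L_{\le n}$ are cofinal among the
morphisms from $\one$ with cone in $\langle P\rangle$, and the calculus of
fractions gives the formula for $\Hom$. The last statement holds because
concatenation $L\otimes L\to L$ is a chain map which is the identity in degree
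$0$.
\end{proof}

\section{The categories $\calT_x$ and the residue categories}\label{sec T}

In this section we use $\omega$ as a measure, and we attach a semisimple
category to each pair.

\smallskip
For a pair $x=(G,\Phi)$ let $\calS_x$ be the category of finite formal disjoint
unions of covers of $x$. A morphism maps each component by a cover over $x$ to a
component of the target. This category has fiber products. If $u=(U,\Theta)$ and
$v=(V,\Psi)$ cover $x$, then $u\times_xv$ is the disjoint union of those
$w\in\calX(U\times_GV)$ for which the projections are covers $w\to u$ and
$w\to v$.

\begin{lemma}\label{lem measure}
{\rm (a)} Let $f\colon U\to V$ be an epimorphism with kernel $N$, let
$v=(V,\Psi)$, and let $a\in B^A_\KK(U)$. Then
$|N|\,\defl_f(a)(v)=\sum_w\omega(w/v)\,a(w)$, where $w$ runs over the elements
of $\calX(U)$ on which $f$ restricts to a cover $w\to v$.

\smallskip
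{\rm (b)} If $u$ and $v$ cover $x$, then $\omega(u/x)=\sum_w\omega(w/v)$, where
$w$ runs over the components of $u\times_xv$.
\end{lemma}

\begin{proof}
(a) We may take $a=e^U_w$ with $w=(W,\Theta)$. By \cite[4.4]{BY},
$a=|N_U(w):W|^{-1}\ind_W^U(e^W_w)$. Both sides vanish unless $f$ restricts to a
cover $w\to v$. In that case $|N|\,|W|=|U|\,|W\cap N|$, and both sides are equal
to $|U:N_U(w)|\,\omega(w/v)$.

\smallskip
(b) Apply (a) to the projection $U\times_GV\to V$ and to the inflation $a$ of
$e^U_u$. The deflation of $a$ to $V$ is the inflation of $m^N_ue^G_x$, where $N$
is the kernel of $u\to x$. Its value at $v$ is $m^N_u$.
\end{proof}

\begin{nothing}\label{noth T}
(a) For $S\in\calS_x$ let $\calO(S)$ be the algebra of $\KK$-valued functions on
the set of components of $S$, with its basis of characteristic functions
$\delta_w$. A morphism $f\colon S\to S'$ induces the pullback $f^*$ and the
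pushforward $f_*$, given by $f_*\delta_w:=\omega(w/f(w))\,\delta_{f(w)}$. Both
are functorial, and $f_*(a\cdot f^*b)=f_*(a)\cdot b$. By
Lemma~\ref{lem measure}(b), they commute in cartesian squares.

As in \cite{HS}, these rules yield a category with objects $[S]$, for
$S\in\calS_x$, and with
\[
  \Hom([S'],[S]):=\calO(S\times_xS')\,,\qquad
  a\circ b:=(p_{13})_*(p_{12}^*a\cdot p_{23}^*b)\,.
\]
Let $\calT_x$ be its idempotent completion. It is symmetric monoidal, with
$[S]\otimes[S']=[S\times_xS']$ and $\one=[x]$. Each $[S]$ is self-dual, and the
trace of an endomorphism is the pushforward to $x$ of its restriction to the
diagonal. The graph of $f\colon S\to S'$ defines morphisms $[S]\to[S']$ and
$[S']\to[S]$, again denoted by $f_*$ and $f^*$. Note that a morphism $\delta_w$
factors through $[w]$. For $f\colon u\to x$ the morphism $[u]\otimes f_*$ is
split by the diagonal, so that Lemma~\ref{lem L} applies to
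$f_*\colon[u]\to\one$. Moreover $f_*f^*=\omega(u/x)$, so that $\one$ is a
summand of $[u]$ if $f$ is regular.

\smallskip
(b) A {\em range} over $x$ is a class $\frR$ of covers of $x$ with the following
property: if $v'\to v$ is a cover over $x$, then $v'\in\frR$ implies $v\in\frR$,
and the converse holds when $v'\to v$ is regular. The functions which vanish on
all components in $\frR$ are stable under pullback, pushforward and
multiplication by arbitrary functions. So they form a tensor ideal of $\calT_x$.
We denote the quotient by $\calT_x(\frR)$ and set
$\calK_x(\frR):=K^b(\calT_x(\frR))$. For example, $\frR_R$ is a range over $o$.

\smallskip
(c) For $u\in\frR$, the covers of $u$ which lie in $\frR$ form a range $\frR_u$
over $u$. Base change $S\mapsto S\times_xu$ is a tensor functor
$\calT_x(\frR)\to\calT_u(\frR_u)$. Extension by zero from $S\times_uS'$ to
$S\times_xS'$ gives a functor in the other direction, and the composite
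endofunctor of $\calT_x(\frR)$ is $[u]\otimes-$. Therefore, if a complex or a
morphism of complexes vanishes after base change to $u$, then it vanishes after
tensoring with $[u]$.

\smallskip
(d) The regular covers of $x$ form the smallest non-empty range over $x$. We
call the corresponding quotient $\Tbar_x$ of $\calT_x$ the {\em residue
category} of $x$. For a range $\frR$ over $x$ and $u\in\frR$, base change gives
a tensor triangulated functor
\[
  \kappa_u\colon\calK_x(\frR)\to K^b(\Tbar_u)\,.
\]
\end{nothing}

For $G\in\calG$ let $\underline G\in\calS_o$ be the disjoint union of the
elements of $\calX(G)$. Then
$\underline{G\times H}=\underline G\times\underline H$. For a homomorphism
$f\colon G\to H$ one has
\begin{equation}\label{eqn push}
  f_*\chi_{U,\phi}=\begin{cases}
  |U\cap\ker f|\,\chi_{f(U),\bar\phi}\,,&
  \text{if $\phi=\bar\phi\circ f|_U$ with $\bar\phi\in f(U)^*$,}\\
  0\,,&\text{if $\phi$ is non-trivial on $U\cap\ker f$.}\end{cases}
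\end{equation}
To check this at $(V,\Psi)$ with $V\le f(U)$, set $U':=U\cap f^{-1}(V)$ and
apply Lemma~\ref{lem measure}(a) to $U'\to V$ and $[U',\phi|_{U'}]_{U'}$.

\begin{proposition}\label{prop embedding}
There is a fully faithful tensor functor $\calP_R\to\calT_o(\frR_R)$ which maps
$G$ to the summand of $[\underline G]$ fixed under conjugation by $G$. For a
pair $x=(G,\Phi)$, the fixed summand $P_x$ of $[x]$ lies in $\calP_R$. It
satisfies the hypothesis of Lemma~\ref{lem L}, and it generates the same thick
ideal of $\calK_o(\frR_R)$ as $[x]$.
\end{proposition}

\begin{proof}
By (\ref{eqn push}), the composite $\chi_{U,\phi}\circ\chi_{V,\psi}$ is
$|k_2(U)\cap k_1(V)|\,\chi_{U*V,\phi*\psi}$ if $\phi*\psi$ is defined, and is
$0$ otherwise. This is the composition of the twisted subcharacter category of
\cite{BO}. By \cite[Corollary~5.2]{BO}, the maps which send
$a\in B^A_\KK(G\times H)$ to the invariant function $w\mapsto a(w)/|G|$ identify
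the fibered biset category with the full subcategory on the fixed summands. They
respect direct products, and by \ref{noth K} they identify $I(G\times H)$ with
the invariant functions which vanish on $\frR_R$. This proves the first
statement.

The object $P_x$ is a self-dual summand of the image of $G$. The morphism
$[x]\to\one$ factors through a morphism $\epsilon\colon P_x\to\one$. Thus
$[x]\otimes\epsilon$ is a split epimorphism, and so is its summand
$P_x\otimes\epsilon$. In particular $[x]$ is a summand of $[x]\otimes P_x$.
\end{proof}

From now on we view $\calK_R$ as a full subcategory of $\calK_o(\frR_R)$. The
object $P_x$ is the summand of the representable functor of $G$ which is cut out
by multiplication with $e^G_x$.

\begin{proposition}\label{prop semisimple}
For every pair $x=(G,\Phi)$ the category $\Tbar_x$ is semisimple.
\end{proposition}

\begin{proof}
The trace form on $\End([S])$ in $\calT_x$ is
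$\tr(a\circ b)=\sum_w\omega(w/x)\,a(w)\,b(w^t)$, where $w^t$ is the transpose of
the component $w$ of $S\times_xS$. So the endomorphism algebra of $[S]$ in
$\Tbar_x$ is the quotient of $\End([S])$ by the kernel of this form. It is
semisimple if all nilpotent elements of $\End([S])$ have trace zero. Every
object is a summand of a multiple of $[\underline Y\times x]$ for some
$Y\in\calG$, so we may take $S=\underline Y\times x$. We argue modulo large
primes, an idea which is also used in \cite{HS}.

The algebra $\End([S])$ is spanned by the restrictions $r$ of the functions
$\chi_{U,\phi}$ with $U\le Y\times Y\times G$. By (\ref{eqn push}), the trace of
a product of such elements lies in the ring $\Lambda_0$ generated by the values
of $\Phi$. Explicitly, let $U_n$ be the group of all $(y_1,\dots,y_n,g)$ with
$(y_i,y_{i+1},g)\in U$ for all $i$ modulo $n$, let
$\phi_n:=\prod_i\phi(y_i,y_{i+1},g)\in U_n^*$, and let $N_n$ be the kernel of
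$U_n\to G$. Then $\tr(r^n)=|N_n|\,\Phi(\bar\phi_n)$ if $U_n\to G$ is surjective
and $\phi_n$ is trivial on $N_n$, and $\tr(r^n)=0$ otherwise.

Let $\ell$ be a prime not dividing $|Y|\,|G|$. The cyclic shift $\sigma$ acts
coprimely on $U_\ell$ with fixed group $U_1$. Hence
$U_\ell=U_1[U_\ell,\sigma]$. Moreover $[U_\ell,\sigma]\le N_\ell\cap\ker\phi_\ell$,
the restriction of $\phi_\ell$ to $U_1$ is $\phi_1^\ell$, and
$|N_\ell|\equiv|N_1|$ modulo $\ell$. It follows that
$\tr(r^\ell)\equiv\tr(r)^\ell$ modulo $\ell\Lambda_0$.

Suppose that $a=\sum_i\lambda_ir_i$ is nilpotent and that $\tr(a)\neq0$. Let
$\Lambda\subseteq\KK$ be the ring generated by $\Lambda_0$, the $\lambda_i$ and
$\tr(a)^{-1}$. For all large primes $\ell$, cyclic invariance of the trace gives
\[
  0=\tr(a^\ell)\equiv\sum_i\lambda_i^\ell\,\tr(r_i^\ell)\equiv\tr(a)^\ell
  \pmod{\ell\Lambda}\,.
\]
So all large primes are units of $\Lambda$. This is impossible in a finitely
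generated domain of characteristic zero.
\end{proof}

\section{Minimal covers}\label{sec minimal}

Throughout this section $x=(G,\Phi)$ is a pair, and all products and morphisms
are taken in $\calS_x$. A cover is {\em minimal} if its kernel is a minimal
normal subgroup. A minimal cover is {\em supplemented} if its kernel has a
proper supplement. By (\ref{eqn omega}), every singular minimal cover is
supplemented.

\begin{lemma}\label{lem product}
Let $u=(U,\Theta)\to x$ be a supplemented minimal cover, and let
$v=(V,\Psi)\to x$ be any cover.

\smallskip
{\rm (a)} The components of $u\times v$ are the graphs of the covers $v\to u$
over $x$, and exactly one further component $u\vee v$, whose group is
$U\times_GV$. The cover $u\vee v\to v$ is supplemented and minimal, and
\[
  \omega(u\vee v/v)=\omega(u/x)-|\Hom_{\calS_x}(v,u)|\,.
\]

{\rm (b)} Suppose that $u\to x$ is singular. If $v$ maps to $u$, then all
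components of $u\times v$ are regular over $v$. Otherwise $u\times v=u\vee v$ is
singular over $v$. A range over $x$ contains either all or none of the
components of the objects $u^n\times v$ with $n\ge1$.
\end{lemma}

\begin{proof}
(a) Let $N$ be the kernel of $u\to x$, and let $W$ be the group of a component.
Since $W$ projects onto $U$, the group $W\cap(N\times1)$ is trivial or equal to
$N\times 1$. In the first case the component is the graph of a cover. In the
second case $W=U\times_GV$. Then $U^*\cap V^*=G^*$ inside $W^*$, and we claim
that $W^*=U^*V^*$. If $N$ is not central in $U$, then $N\times1\le[W,W]$ and
$W^*=V^*$. If $N$ is central, then it has prime order and a proper supplement is
a complement. So $U\cong N\times G$ and $W\cong N\times V$, and the claim holds
again. Thus $\Theta$ and $\Psi$ have exactly one common extension to $W^*$. The
kernel $N\times1$ of $W\to V$ is minimal normal and has a proper supplement. The
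formula follows from Lemma~\ref{lem measure}(b).

\smallskip
(b) The first two statements follow from (a). They show that all components of
$u^{n+1}\times v$ are regular over their images in $u^n\times v$ if $n\ge1$, and
also if $n=0$ unless $u\times v$ has only one component. This gives the last
statement.
\end{proof}

For $Z\in\calS_x$ let $C(Z)$ be the complex whose term of degree $n\ge0$ has the
components of $Z^n$ as a $\KK$-basis, with differential
$w\mapsto\sum_i(-1)^{i-1}d_iw$. Here $d_i\colon Z^n\to Z^{n-1}$ omits the $i$-th
factor. No measure enters this definition.

\begin{lemma}\label{lem acyclic}
If some component $u$ of $Z$ is a supplemented minimal cover of $x$, then $C(Z)$
is exact.
\end{lemma}

\begin{proof}
If $w$ is a component of $Z^n$, then $u\vee w$ is a component of $Z^{n+1}$. One
has $d_1(u\vee w)=w$ and $d_{i+1}(u\vee w)=u\vee d_iw$. So $w\mapsto u\vee w$ is
a contracting homotopy.
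\end{proof}

\begin{lemma}\label{lem two homologies}
Let $\frR$ be a range over $x$ and let $u\in\frR$ be a singular minimal cover.
Let $L$ be the complex of Lemma~\ref{lem L} for $[u]\to\one$ in $\calT_x(\frR)$.

\smallskip
{\rm (a)} The class $\frR^u$ of all $v\in\frR$ which do not map to $u$ is a
range.

\smallskip
{\rm (b)} The functors $H_n\Hom(-,L)$ on $\calT_x(\frR)$ factor through
$\calT_x(\frR^u)$, and they vanish for $n\ge2$.
\end{lemma}

\begin{proof}
(a) Let $v'\to v$ be a cover. If $v$ maps to $u$, so does $v'$. If $v'$ maps to
$u$ and $v$ does not, then $v'\to v$ factors through the singular cover
$u\times v\to v$, and is therefore singular.

\smallskip
(b) If $v$ maps to $u$, then $[v]$ is a summand of $[v]\otimes[u]$, and
$\Hom([v],L)$ is exact by Lemma~\ref{lem L}. Since $\delta_v$ factors through
$[v]$, the first statement follows.

Now let $v\in\frR^u$. Then $Z:=u\times v$ is a singular minimal cover of $v$,
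and its $n$-th power in $\calS_v$ is $u^n\times v$. If $Z\notin\frR$, the complex
$\Hom([v],L)$ is concentrated in degree $0$. Otherwise its $n$-th term is
$\calO(Z^n)$, by Lemma~\ref{lem product}(b), and its differential is
$\sum_i(-1)^{i-1}(d_i)_*$. For a component $w$ of $Z^n$ with $n\ge1$, the number
$\omega(w/Z)$ is non-zero and does not depend on the projection which is used.
Set $\varepsilon_w:=\delta_w/\omega(w/Z)$. Then
$(d_i)_*\varepsilon_w=\varepsilon_{d_iw}$ for $n\ge2$. So $\Hom([v],L)$ agrees
with $C(Z)$ in degrees $\ge1$, and Lemma~\ref{lem acyclic} applies.
\end{proof}

\section{The support of a perfect complex}\label{sec support}

In this section $\calG$ and $R$ are arbitrary. We show that the residue
categories define a support theory on $\calK_R$.

\begin{definition}
The {\em support} of $X\in\calK_o(\frR_R)$ is
$\supp(X):=\{b\in\calB_R\mid\kappa_b(X)\ne0\}$. For a closed subset
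$\calZ\subseteq\calB_R$ we denote by $\calK_R^\calZ$ the thick ideal of all
$X\in\calK_R$ with $\supp(X)\subseteq\calZ$.
\end{definition}

\begin{lemma}\label{lem support of objects}
Let $Y$ be the image of an idempotent endomorphism $e$ of $[S]$ in
$\calT_o(\frR_R)$. Then $\supp(Y)$ is the smallest closed set which contains
$\beta(w)$ for all components $w\in\frR_R$ of $S\times S$ with $e(w)\neq0$. In
particular $\supp(P_x)=\{b\in\calB_R\mid\beta(x)\preccurlyeq b\}$.
\end{lemma}

\begin{proof}
One has $\kappa_b(e)\ne0$ if and only if, for some $w$ with $e(w)\neq0$, a
component $w'$ of $w\times b$ is regular over $b$. If there is such a $w'$, then
$\beta(w)\preccurlyeq\beta(w')=b$. Conversely let $\beta(w)\preccurlyeq b$.
Since $w\to\beta(w)$ is regular, Lemma~\ref{lem measure}(b) shows that a
component of $w\times_{\beta(w)}b$ is regular over $b$.
\end{proof}

\begin{proposition}\label{prop going up}
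Let $u\to x$ be a cover of pairs in $\frR_R$ and let $X\in\calK_o(\frR_R)$. If
$\kappa_u(X)=0$ then $\kappa_x(X)=0$.
\end{proposition}

\begin{proof}
We may assume that the cover is minimal. If it is regular, then $\kappa_u$ is
the composite of $\kappa_x$ and the base change $K^b(\Tbar_x)\to K^b(\Tbar_u)$,
which is faithful by \ref{noth T}(a),(c). So let it be singular.

Let $\frS$ be the class of covers $v\to x$ such that some component of
$u\times_xv$ is regular over $u$. This is a range. Indeed, let $v'\to v$ be a
cover over $x$. Each component of $u\times_xv'$ covers a component of
$u\times_xv$. If $v'\to v$ is regular, then by Lemma~\ref{lem measure}(b) each
component of $u\times_xv$ is covered regularly by a component of $u\times_xv'$.
We have $u\in\frS$, and all pairs in $\frS$ lie in $\frR_R$. If $v$ maps to $u$,
then all components of $u\times_xv$ are regular over $v$. In this case
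$v\in\frS$ if and only if $\beta(v)\cong\beta(u)$. Thus $\frS_u$ is the range of
regular covers of $u$.

Let $X'$ be the image of $X$ in $\calK_x(\frS)$. By hypothesis and
\ref{noth T}(c), $[u]\otimes X'=0$. Let $L$ be the complex of Lemma~\ref{lem L}
for $[u]\to\one$ in $\calT_x(\frS)$. For $v\in\frS$, some component of
$u\times_xv$ lies in $\frS$. By Lemma~\ref{lem product}(b), so do all components
of all $u^n\times_xv$. Hence $\Hom(L\otimes[v],\one)$ is the $\KK$-dual of the
complex $C(u\times_xv)$ formed over $v$, which is exact by
Lemma~\ref{lem acyclic}. It follows that $\Hom(L\otimes Y,\one)$ is exact for
every bounded complex $Y$.

Take for $Y$ the tensor product of $X'$ and its dual. The double complex
$\Hom(L\otimes Y,\one)$ is bounded in the direction of $Y$, and its columns
$\Hom([u]^{\otimes n}\otimes Y,\one)$ are exact for $n\ge1$. Therefore the
remaining column $\Hom(Y,\one)=\Hom(X',X')$ is exact, and $X'=0$. Since
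$\kappa_x$ factors through $\calK_x(\frS)$, we obtain $\kappa_x(X)=0$.
\end{proof}

\begin{theorem}\label{thm support}
Let $X,Y\in\calK_R$.

\smallskip
{\rm (a)} $\supp(X\otimes Y)=\supp(X)\cap\supp(Y)$.

\smallskip
{\rm (b)} If the complex $X$ has no non-zero contractible direct summand, then
$\supp(X)$ is the union of the supports of its terms.

\smallskip
{\rm (c)} $\supp(X)$ is a closed subset of $\calB_R$ with finitely many minimal
elements. It is empty only if $X=0$.
\end{theorem}

\begin{proof}
(a) By Proposition~\ref{prop semisimple}, every complex over $\Tbar_b$ is
homotopy equivalent to one with zero differential. The unit of $\Tbar_b$ is
simple, so the coevaluation of a non-zero object of $K^b(\Tbar_b)$ is a split
monomorphism. Hence tensor products of non-zero objects are non-zero.

\smallskip
(b) Let $\calZ$ be the union of the supports of the terms. It contains
$\supp(X)$, and $\supp(X)$ is closed by Proposition~\ref{prop going up}. So it
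suffices to show that $\kappa_b(X)\ne0$ for every minimal element $b$ of
$\calZ$. Let $\frR$ be the range of all pairs $w$ with $\beta(w)\preccurlyeq b$,
and let $X'$ be the image of $X$ in $\calK_o(\frR)$. The category $\calP_R$ is
Krull--Schmidt, and the differentials of $X$ lie in its radical. A full functor
preserves this property, and $X'$ has a non-zero term. Thus $X'\ne0$.

By Lemma~\ref{lem support of objects} and the minimality of $b$, the idempotents
which define the terms of $X'$ are supported on pairs $w$ with $\beta(w)=b$. So
these terms are summands of sums of such objects $[w]$, and $[w]$ is a summand
of $[w]\otimes[b]$. Hence $X'\in\langle[b]\rangle$. By \ref{noth pairs}(c),
$\frR_b$ is the range of regular covers of $b$. If $\kappa_b(X)=0$, then
$[b]\otimes X'=0$. This gives $X'\otimes X'=0$ and $X'=0$, a contradiction.

\smallskip
(c) This follows from (b) and Lemma~\ref{lem support of objects}.
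\end{proof}

\begin{corollary}\label{cor primes}
The map $\calZ\mapsto\calK_R^\calZ$ is injective. The ideal $\calK_R^\calZ$ is
prime if and only if $\calB_R\smallsetminus\calZ$ is non-empty and upper
directed. In particular, the tensor product of two non-zero perfect complexes of
$A$-fibered biset functors is non-zero.
\end{corollary}

\begin{proof}
The first two statements follow from Theorem~\ref{thm support} and the
description of $\supp(P_b)$. If $R=B^A_\KK$, then two $B^A$-pairs $b$ and $b'$
have the upper bound $\beta(w)$, where $w$ is any component of $b\times b'$.
\end{proof}

\section{Tensor nilpotence}\label{sec nil}

We keep $\calG$ and $R$ arbitrary. In this section we give a condition under
which every thick ideal of $\calK_R$ has the form $\calK_R^\calZ$.

\smallskip
Call a range $\frR$ over $x$ {\em detecting} if every morphism $f$ of
$\calK_x(\frR)$ with $\kappa_v(f)=0$ for all $v\in\frR$ satisfies
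$f^{\otimes n}=0$ for some $n$.

\begin{lemma}\label{lem detecting}
Let $\frR$ be a range over $x$, let $u\in\frR$, and suppose that $\frR_u$ is
detecting. Then $\frR$ is detecting in each of the following cases.

\smallskip
{\rm (a)} The cover $u\to x$ is regular.

\smallskip
{\rm (b)} The cover $u\to x$ is singular and minimal, and $\frR^u$ is detecting.
\end{lemma}

\begin{proof}
Let $\kappa_v(f)=0$ for all $v\in\frR$. By duality we may assume that $f$ is a
morphism $X\to\one$. After replacing $f$ by a tensor power, we have
$[u]\otimes f=0$. In case (a) this gives $f=0$, because $\one$ is a summand of
$[u]$.

In case (b) we may also assume that $f$ vanishes in $\calK_x(\frR^u)$. Let $L$
be as in Lemma~\ref{lem two homologies} and set $F_i:=H_i\Hom(-,L)$. The complex
of functors $\Hom(-,L)$ has homology only in degrees $0$ and $1$. Truncating it,
we obtain for every bounded complex $Y$ a natural exact sequence
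\[
  H_{-1}(F_1(Y))\to H_0\Hom(Y,L)\to H_0(F_0(Y))\,.
\]
A morphism which vanishes in $\calK_x(\frR^u)$ induces zero on the outer terms,
since $F_0$ and $F_1$ factor through $\calT_x(\frR^u)$. So a composite of two
such morphisms induces zero on the middle term. This applies to
$f^{\otimes2}=f\circ(X\otimes f)$ and shows that $X^{\otimes2}\to\one\to L$ is
null-homotopic. By Lemma~\ref{lem L}, $f^{\otimes2}$ vanishes in the Verdier
quotient by $\langle[u]\rangle$. Thus it factors through an object
$Z\in\langle[u]\rangle$. By \ref{noth tt}(a), $f^{\otimes n}\otimes Z=0$ for
some $n$, and then $f^{\otimes(n+2)}=0$.
\end{proof}

\begin{definition}\label{def tame}
Let $\calG_n$ be the class of groups in $\calG$ whose exponent divides $n$. We
call $R$ {\em tame on $\calG$} if for every $n$ there are a regular cover
$q\to o$ with group in $\calG_n$, and finitely many supplemented minimal covers
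$c_1,\dots,c_r$ of $q$, with the following property. If $u\to v\to q$ are covers
of pairs in $\frR_R$ with groups in $\calG_n$, and if $u\to v$ is singular and
minimal, then $u\cong c_i\vee v$ over $v$ for some $i$.
\end{definition}

\begin{theorem}\label{thm tame}
{\rm (a)} If $R$ is tame on $\calG$, then the functors $\kappa_b$ detect tensor
nilpotence: every morphism $f$ of $\calK_R$ with $\kappa_b(f)=0$ for all
$b\in\calB_R$ satisfies $f^{\otimes n}=0$ for some $n$.

\smallskip
{\rm (b)} If the functors $\kappa_b$ detect tensor nilpotence, then
$\calZ\mapsto\calK_R^\calZ$ is an isomorphism from the poset of closed subsets
of $\calB_R$ to the poset of thick ideals of $\calK_R$.
\end{theorem}

\begin{proof}
(a) Since $v\to\beta(v)$ is regular, we have $\kappa_v(f)=0$ for all
$v\in\frR_R$. The morphism $f$ involves only finitely many groups. Replacing
$\calG$ by a smaller class replaces all our categories by full subcategories. So
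we may assume that $\calG=\calG_n$. Choose $q$ and $c_1,\dots,c_r$ as in
Definition~\ref{def tame}. By Lemma~\ref{lem detecting}(a) it suffices to prove
the following claim: if $x\to q$ is a cover, then every non-empty range $\frR$
over $x$ which consists of pairs in $\frR_R$ is detecting.

For a cover $v\to q$ set
\[
  t_i(v):=\omega(c_i\vee v/v)=\omega(c_i/q)-|\Hom_{\calS_q}(v,c_i)|\,.
\]
Then $t_i(v')\le t_i(v)$ if $v'$ covers $v$, and $t_i(c_i\vee v)<t_i(v)$. Call
$i$ {\em active} if there is a cover $v\to x$ with $t_i(v)=0$ and
$c_i\vee v\in\frR$. In this case $t_i(x)$ is a non-negative integer. We prove
the claim by induction on the sum of the numbers $t_i(x)+1$ over the active
indices $i$.

If no index is active, then $\frR$ contains no singular cover, as one sees by
factoring a cover into minimal ones. Then $\kappa_x$ is the identity functor and
there is nothing to prove. Now let $i$ be active, with $v$ as above. The pair
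$u:=c_i\vee x$ is covered by $c_i\vee v$, so it lies in $\frR$. An index which
is active for $\frR_u$ is active for $\frR$, and $t_i(u)<t_i(x)$. So $\frR_u$ is
detecting by induction. If $t_i(x)>0$, Lemma~\ref{lem detecting}(a) finishes the
proof. If $t_i(x)=0$, then $u\to x$ is singular and minimal. Every
$c_i\vee v'$ with $v'$ a cover of $x$ maps to $u$, so $i$ is not active for
$\frR^u$. Thus $\frR^u$ is detecting by induction, and
Lemma~\ref{lem detecting}(b) applies.

\smallskip
(b) The argument is the usual one. Suppose that $\supp(Y)\subseteq\supp(X)$, and
let $\xi\colon W\to\one$ be the fiber of the coevaluation of $X$. For each $b$,
either $\kappa_b(Y)=0$, or the coevaluation of $\kappa_b(X)$ is a split
monomorphism. So $\kappa_b(\xi\otimes Y)=0$ for all $b$, and
$\xi^{\otimes n}\otimes Y^{\otimes n}=0$ for some $n$. Then $Y^{\otimes n}$ is a
summand of $\cone(\xi^{\otimes n})\otimes Y^{\otimes n}\in\langle X\rangle$.
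Hence $Y\in\langle X\rangle$.

Now let $\calJ$ be a thick ideal, and let $\calZ$ be the union of the supports
of its objects. If $Y\in\calK_R^\calZ$, then Theorem~\ref{thm support}(c) shows
that $\supp(Y)$ lies in the support of a finite direct sum of objects of
$\calJ$. So $Y\in\calJ$, and $\calJ=\calK_R^\calZ$. Injectivity is part of
Corollary~\ref{cor primes}.
\end{proof}

\section{The ring $\End_*(\calK_R/\langle P_s\rangle)$}\label{sec End}

Throughout this section $R=B^A_\KK$. Let $p\ne\ell$ be primes, let $C$ be the
additive group of $\FF_p$, and let $M$ be a non-trivial simple
$\FF_\ell C$-module. We assume that $M\rtimes C\in\calG$ and set
\[
  s:=(M\rtimes C,1)\,,\qquad c:=(C,1)\,,\qquad
  \calQ:=\calK_R/\langle P_s\rangle\,.
\]
The group $M$ has $|M|$ complements in $M\rtimes C$, and $(M\rtimes C)^*=C^*$.
So the minimal cover $s\to c$ is singular by (\ref{eqn omega}). In this section
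we compute $\End_*(\calQ)$.

\begin{definition}
Let $D\le\FF_p^\times$ be the subgroup generated by $\ell$. A {\em point} of an
$\FF_p$-vector space is a $D$-orbit of non-zero vectors. A {\em configuration}
$\Gamma$ is a finite-dimensional $\FF_p$-vector space together with a set of
points which spans it. Its {\em rank} is the dimension of the space, and
$|\Gamma|$ is the number of its points. Isomorphisms and direct sums are defined
in the obvious way. We call $\Gamma$ {\em connected} if it is non-empty and is
not a direct sum of two non-empty configurations. We call it {\em alternating}
if every automorphism induces an even permutation of its points.
\end{definition}

\begin{theorem}\label{thm End}
The ring $\End_*(\calQ)$ is a free graded-commutative $\KK$-algebra. It has one
generator $z_\Gamma$ of degree $|\Gamma|$ for each isomorphism class of
connected alternating configurations $\Gamma$. Infinitely many of these
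generators have even degree.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem L} and Proposition~\ref{prop embedding}, the ring does not
change if we replace $\calK_R$ by $K^b(\calT_o)$, and then $P_s$ by $[s]$. So it
is the homology of the complex with terms $\calO(s^n)$ and differential
$\partial=\sum_i(-1)^{i-1}(d_i)_*$. Up to sign, the product of $\delta_w$ and
$\delta_{w'}$ is the characteristic function of $w\times w'$.

\smallskip
{\em Step 1: The components of $s^n$.} A subgroup $E$ of $C^n$ is a direct
factor, so $E^*$ is generated by the pullbacks of $C^*$ along the projections
$\chi_1,\dots,\chi_n\colon E\to C$. Hence the components of $c^n$ are the pairs
$t=(E,1)$ for which all $\chi_i$ are non-zero. The points $D\chi_i$ form a
configuration in $\Hom(E,C)$. We call it the {\em type} of every component $w$
of $s^n$ which lies over $t$.

For $0\ne\chi\in\Hom(E,C)$, let $M_\chi$ be the pullback of $M$ along $\chi$.
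One has $M_\chi\cong M_{\chi'}$ if and only if $D\chi=D\chi'$. By
Lemma~\ref{lem product}(b), the pullback of $s\to c$ along $\chi$ is the
singular minimal cover $s_\chi:=(M_\chi\rtimes E,1)$ of $t$. The components of
$s^n$ over $t$ are those of $s_{\chi_1}\times_t\dots\times_ts_{\chi_n}$. The
kernel of such a component over $t$ is a submodule of $\bigoplus_iM_{\chi_i}$.
So it does not map to $s_\chi$ over $t$, unless $D\chi$ is one of the points
$D\chi_i$. Lemma~\ref{lem product}(b) now gives the following.

\smallskip
(i) If the points $D\chi_i$ are distinct, then exactly one component of $s^n$
lies over $t$, namely $((\bigoplus_iM_{\chi_i})\rtimes E,1)$.

(ii) If the point $D\chi_i$ occurs only once, then $w$ is singular over its
image in the product over $t$ of the $s_{\chi_j}$ with $j\neq i$. Hence
$w\to d_iw$ is singular.

(iii) If the point $D\chi_i$ is repeated, then $d_iw$ has the same type as $w$,
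and $w\to d_iw$ is regular.

\smallskip
Let $w_0$ be obtained from $w$ by omitting coordinates until each point occurs
exactly once. By (i), its isomorphism class does not depend on the choices. By
(iii), we can set $\varepsilon_w:=\delta_w/\omega(w/w_0)$. Then
\begin{equation}\label{eqn differential}
  \partial\varepsilon_w=\sum_{i\,:\,D\chi_i\text{ is repeated}}
  (-1)^{i-1}\varepsilon_{d_iw}\,.
\end{equation}
In particular our complex is the direct sum of subcomplexes $O_\Gamma$, indexed
by the isomorphism classes of configurations.

\smallskip
{\em Step 2: The homology of $O_\Gamma$.} Fix $\Gamma$, realized in $\Hom(E,C)$,
and set $t:=(E,1)$ and $r:=|\Gamma|$. For a set $J$ of points of $\Gamma$, let
$Z_J\in\calS_t$ be the disjoint union of the $s_\chi$ with $D\chi\in J$. Let
$\widetilde O_\Gamma$ be the quotient of $C(Z_\Gamma)$ by the sum of the
subcomplexes $C(Z_J)$ with $J\ne\Gamma$. A basis element of
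$\widetilde O_\Gamma$ consists of a tuple $(\chi_1,\dots,\chi_n)$ whose set of
points is that of $\Gamma$, and a component of
$s_{\chi_1}\times_t\dots\times_ts_{\chi_n}$. The orbits of $\Aut(\Gamma)$ on
these basis elements correspond to the components of $s^n$ of type $\Gamma$. By
(\ref{eqn differential}), $O_\Gamma$ is the complex of
$\Aut(\Gamma)$-coinvariants of $\widetilde O_\Gamma$.

The inclusions, taken with the usual signs, give an exact sequence of complexes
\[
  0\to C(Z_\emptyset)\to\bigoplus_{|J|=1}C(Z_J)\to\dots\to
  \bigoplus_{|J|=r}C(Z_J)\to\widetilde O_\Gamma\to0\,.
\]
Indeed, a basis element with point set $J_0$ contributes the complex of the
Boolean interval from $J_0$ to $\Gamma$. By Lemma~\ref{lem acyclic}, $C(Z_J)$ is
exact for $J\ne\emptyset$, while $C(Z_\emptyset)$ is $\KK$ in degree $0$. So the
homology of $\widetilde O_\Gamma$ is one-dimensional and lies in degree $r$,
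which is the lowest degree of this complex.

A basis element of degree $r$ determines an ordering of the points of $\Gamma$.
Map it to the sign of this ordering relative to a fixed one. This linear form
vanishes on boundaries. In fact, a basis element of degree $r+1$ repeats exactly
one point, in positions $i<j$ say, and the orderings of its two non-zero faces
differ by a cycle of sign $(-1)^{j-i-1}$. Hence $\Aut(\Gamma)$ acts on
$H_r(\widetilde O_\Gamma)$ by the sign of its action on the points. Since $\KK$
has characteristic zero, $O_\Gamma$ is exact if $\Gamma$ is not alternating. If
$\Gamma$ is alternating, its homology is one-dimensional. It is spanned by the
class $z_\Gamma$ of $\delta_w$, where $w$ is a component of $s^r$ of type
$\Gamma$, and this class is unique up to sign. We set $z_\Gamma:=0$ if $\Gamma$
is not alternating.

\smallskip
{\em Step 3: Products.} Let $w$ and $w'$ represent $z_\Gamma$ and $z_{\Gamma'}$,
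and let them lie over $(E,1)$ and $(E',1)$. Each component of $w\times w'$ lies
over a subgroup of $E\times E'$. By (i), exactly one lies over $E\times E'$
itself, and its type is $\Gamma\oplus\Gamma'$. The types of the others have
smaller rank. Therefore
\begin{equation}\label{eqn product}
  z_\Gamma\,z_{\Gamma'}=\pm z_{\Gamma\oplus\Gamma'}
  +(\text{a linear combination of classes of smaller rank})\,.
\end{equation}
Every configuration is uniquely a direct sum of connected ones, and its
automorphisms permute the summands. So it is alternating if and only if all its
connected summands are alternating and those with an odd number of points are
pairwise non-isomorphic. Thus the alternating configurations correspond
bijectively to the standard monomials of the free graded-commutative algebra on
the connected alternating ones. By (\ref{eqn product}), the images of these
monomials form a basis of $\End_*(\calQ)$.

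\smallskip
{\em Step 4: Generators of even degree.} Let $m$ be a positive multiple of $4$.
Consider the points $D(e_i-e_j)$, $1\le i<j\le m$, in the subspace of $\FF_p^m$
which they span. Their linear dependences are those of the cycle matroid of the
complete graph on $m$ vertices. So this configuration is connected, and by
Whitney's theorem \cite{Whitney} each of its automorphisms acts on the points
like a permutation of the vertices. A transposition of two vertices acts on the
edges as a product of $m-2$ transpositions. Hence the configuration is
alternating. Its number of points, $m(m-1)/2$, is even.
\end{proof}

\begin{Remark}
For $M\rtimes C=S_3$ one has $p=2$, and the configurations are the simple binary
matroids. A single point gives a class of degree $1$ and square zero. It
reflects the vanishing of the composite $\one\to P_s\to\one$. The complete graph
on four vertices gives a class of degree $6$ which is not nilpotent. Note that
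the ring depends neither on $A$ nor on $\calG$.
\end{Remark}

\section{Thick ideals of perfect complexes over $B^A_\KK$}\label{sec main}

In this section $R=B^A_\KK$, so that $\calK_R$ is the category of perfect
complexes of $A$-fibered biset functors on $\calG$, and $\calB_R$ is the poset
of all $B^A$-pairs with group in $\calG$.

\begin{theorem}\label{thm main}
The following are equivalent:

\smallskip
{\rm (i)} All groups in $\calG$ are nilpotent.

\smallskip
{\rm (ii)} The functors $\kappa_b$, $b\in\calB_R$, detect tensor nilpotence in
$\calK_R$.

\smallskip
{\rm (iii)} The map $\calZ\mapsto\calK_R^\calZ$ is a bijection from the closed
sets of $B^A$-pairs to the thick ideals of $\calK_R$.

\smallskip\noindent
If these conditions fail, then a subspace of $\Spc(\calK_R)$ maps continuously
onto the homogeneous spectrum of a graded polynomial ring over $\KK$ in
infinitely many variables. Moreover, there are at least $|\KK|$ proper thick
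ideals $\calJ$ of $\calK_R$ with $\bigcup_{X\in\calJ}\supp(X)=\calB_R$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): By Theorem~\ref{thm tame}(a) it suffices to show that $R$
is tame on $\calG$. Take $q=o$, and let $c_1,\dots,c_r$ represent the pairs
whose group has prime order dividing $n$. Let $u\to v$ be a singular minimal
cover with groups $U$ and $V$ in $\calG_n$. Its kernel $N$ is central of prime
order and has a proper supplement $K$. So $U=N\times K$. The quotient of $u$ by
$K$ is isomorphic to some $c_i$, and $u\cong c_i\vee v$.

\smallskip
(ii)$\Rightarrow$(iii): This is Theorem~\ref{thm tame}(b).

\smallskip
Now suppose that (i) fails. We prove the last two statements, of which the
second contradicts (iii). Take a non-nilpotent group of minimal order in
$\calG$. All its proper subgroups and quotients are nilpotent. By Schmidt's
description of the minimal non-nilpotent groups, it has the form $M\rtimes C$ of
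Section~\ref{sec End}. By Theorem~\ref{thm End}, $\End_*(\calQ)$ is a directed
union of noetherian subrings over which it is free. So it is coherent, and the
map $\rho$ of \ref{noth tt}(c) for $\calQ$ is surjective. The generators of odd
degree have square zero. Hence the target of $\rho$ is the homogeneous spectrum
of the polynomial ring on the generators of even degree. This proves the first
statement.

For a homogeneous element $z\in\End_*(\calQ)$ of positive degree, let $\calJ_z$
be the preimage of $\langle\cone(z)\rangle$ in $\calK_R$. Let $b\in\calB_R$. If
$\kappa_b(P_s)\neq0$, then $b$ lies in the support of $P_s\in\calJ_z$. Otherwise
$\kappa_b$ factors through $\calQ$. Then $\kappa_b(z)=0$ for degree reasons, and
$\kappa_b(\cone(z))\neq0$. So the supports of the objects of $\calJ_z$ cover
$\calB_R$.

Choose two generators $z_1$ and $z_2$ of even degrees $n_1$ and $n_2$, and set
$z(\lambda):=z_1^{n_2}-\lambda z_2^{n_1}$ for $\lambda\in\KK$. These elements
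are not nilpotent, and they generate ideals with pairwise different radicals.
Since $\rho$ is surjective, the objects $\cone(z(\lambda))$ lie in pairwise
different non-empty sets of primes of $\calQ$. So the ideals
$\calJ_{z(\lambda)}$ are proper and pairwise different.
\end{proof}

\begin{Remark}
Let $A=\{1\}$. By \cite[Corollary~4.9]{BCR}, the prime ideals of the Burnside
functor correspond to the non-empty upper directed sets of $B$-groups with
closed complement. By Corollary~\ref{cor primes}, each of them gives a point of
the Balmer spectrum, and by Theorem~\ref{thm main} there are further points. On
the class of nilpotent groups there are none. The nilpotent $B$-groups are the
groups $C_n\times C_n$ with $n$ square-free (see \cite{BCR}), so in this case
the points correspond to the sets of prime numbers.
\end{Remark}

\section{The case of the trivial source ring}\label{sec trivial source}

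In this section $\calG$ is the class of all finite groups, $k$ is an
algebraically closed field of characteristic $p>0$, and $A=k^\times$. We embed
the torsion subgroup of $A$ into $\KK^\times$. For $g\in G$ let
$\varepsilon_g\in\Hom(G^*,\KK^\times)$ be the evaluation at $g$.

Let $T(G)$ be the Grothendieck ring of trivial source $kG$-modules, tensored
with $\KK$. Linearization, $[U,\phi]_G\mapsto[\mathrm{Ind}_U^Gk_\phi]$, is a
surjective morphism $B^A_\KK\to T$ of $A$-fibered biset functors, see
\cite{Boltje,BC}. So we may take $R=T$. The species of $T(G)$ are obtained by
applying the Brauer construction at a $p$-subgroup $P$ and evaluating the Brauer
character at a $p'$-element $g\in N_G(P)$, see \cite{BT}. On a monomial module
this is the value at $(P\langle g\rangle,\varepsilon_g)$. Therefore $\frR_T$
consists of the pairs $(P\rtimes\langle g\rangle,\varepsilon_g)$, where $P$ is a
$p$-group and $g$ has order prime to $p$. Let $\Pi$ be the set of monic
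irreducible polynomials in $\FF_p[X]$ other than $X$.

\begin{theorem}\label{thm trivial source}
{\rm (a)} The poset $\calB_T$ is isomorphic to the poset of finite subsets of
$\Pi$.

\smallskip
{\rm (b)} The functors $\kappa_b$, $b\in\calB_T$, detect tensor nilpotence in
$\calK_T$. The thick ideals of $\calK_T$ correspond bijectively to the closed
families of finite subsets of $\Pi$, and the points of $\Spc(\calK_T)$
correspond bijectively to the subsets of $\Pi$.
\end{theorem}

\begin{proof}
(a) This is the fibered analogue of a computation of Baumann \cite{Baumann}. Let
$u=(U,\varepsilon_g)$ with $U=P\rtimes\langle g\rangle$, and let $N$ be a
minimal normal subgroup of $U$. The condition $\varepsilon_g|_{K^\perp}=1$ in
(\ref{eqn omega}) means that $KP=U$. If $N$ is a $p'$-group, only $K=U$
contributes, and $m^N_u\ne0$. If $N\le P$, then $|N|\,m^N_u$ is $|N|$ minus the
number of complements of $N$.

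So a $B^A$-pair $u$ has trivial Frattini subgroup and no non-trivial normal
$p'$-subgroup. Hence $P$ is elementary abelian and $\langle g\rangle$ acts
faithfully on it. In this situation the number of complements of $N$ is
\[
  |Z^1(U/N,N)|=|N:C_N(g)|\cdot|\Hom_{\langle g\rangle}(P/N,N)|\,.
\]
It equals $|N|$ for all $N$ if and only if each non-trivial simple module occurs
at most once in $P$, and the trivial module occurs twice or not at all. Such a
pair is determined by the set of irreducible factors of the minimal polynomial
of $g$ on $P$. Every finite subset of $\Pi$ occurs, and $\preccurlyeq$
corresponds to inclusion.

\smallskip
(b) We show that $T$ is tame. Given $n$, let $Q=\langle h\rangle$ be cyclic of
order the $p'$-part of $n$, and set $q:=(Q,\varepsilon_h)$. Then $\omega(q/o)=1$
by (\ref{eqn omega}). Let $c_1,\dots,c_r$ represent the covers of $q$ with group
$N\rtimes Q$, where $N$ is a simple $\FF_pQ$-module. Let $u\to v\to q$ be as in
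Definition~\ref{def tame}, with groups $U=P\rtimes\langle g\rangle$ and $V$. The
order of $g$ divides $|Q|$, so $P$ is the kernel of $U\to Q$. The kernel $N$ of
$U\to V$ is therefore central in $P$. It is abelian and has a proper supplement
$K$, which is a complement. Now $K\cap P$ is normal in $U$, and the quotient of
$u$ by $K\cap P$ is isomorphic to some $c_i$. The map
$U\to(N\rtimes Q)\times_QV$ is injective, and both groups have the same order.
So $u\cong c_i\vee v$.

The statements now follow from Theorem~\ref{thm tame}, Corollary~\ref{cor primes}
and (a). Indeed, a non-empty upper directed family with closed complement is the
family of all finite subsets of a unique subset of $\Pi$.
\end{proof}

\end{document}
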